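\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\T{\mathcal T}
\def\cS{\mathcal S}
\def\bt{\mathbf t}
\def\be{\mathbf e}
\def\ve{\varepsilon}
\def\Var{\operatorname{Var}}

\title{Upper deviations for the range of tree-indexed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n$ be the range of a symmetric random walk on $\Z^d$ indexed by a uniform plane tree of size $n$. Le Gall and Lin found the typical size of $R_n$ in every dimension. We obtain the logarithmic asymptotics of its whole upper tail: there is a convex function $I$ such that $\log\P(R_n\ge nx)\sim-nI(x)$ as soon as $nI(x)\to\infty$. At distance $\ve$ above the limit of $R_n/n$, the function $I$ is of order $\ve^{4/(4-d)}$ if $d\le3$, $\ve^4e^{-K/\ve}$ if $d=4$, $\ve^4$ if $d=5$, $\ve^2/\log(1/\ve)$ if $d=6$ and $\ve^2$ if $d\ge7$. As an application, we get the tail of the volume of the support of ISE.
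\end{abstract}

\section{Introduction}

The purpose of this paper is to estimate the probability that a tree-indexed random walk visits unusually many sites. For ordinary random walk, Hamana and Kesten \cite{HK} proved that the probability of visiting at least $nx$ sites in $n$ steps has an exponential rate, for every fixed $x$. Smaller deviations of the planar walk were studied by Bass, Chen and Rosen \cite{BCR}, and recently by Popov and Vogel \cite{PV}.

We work in the setting of Theorem 1 of Le Gall and Lin \cite{LL1}. Let $\theta$ be a symmetric probability measure on $\Z^d$ whose support is finite and generates $\Z^d$, and let $M_\theta$ be its covariance matrix. Let $\T_n$ be a uniform plane tree with $n$ edges. The edges carry independent jumps with law $\theta$, and the position of a vertex is the sum of the jumps between the root and this vertex. We write $R_n$ for the number of visited sites other than the origin, so that $0\le R_n\le n$. The theorem of Le Gall and Lin, whose last case is proved in \cite{LL2}, states that
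\begin{equation}\label{LLN}
\frac{R_n}{n}\xrightarrow{\ (\P)\ }\gamma\quad(d\ge5),\qquad
\frac{\log n}{n}R_n\xrightarrow{\ L^2\ }K_\theta\quad(d=4),\qquad
\frac{R_n}{n^{d/4}}\xrightarrow{\ (\mathrm d)\ }c_\theta\mathsf V\quad(d\le3).
\end{equation}
Here $\gamma>0$, $K_\theta=8\pi^2(\det M_\theta)^{1/2}$, $c_\theta=2^{d/4}(\det M_\theta)^{1/2}$, and $\mathsf V>0$ is the volume of the support of the integrated super-Brownian excursion (ISE). We set $\gamma=0$ when $d\le4$.

Zhu \cite{Zhu} later extended the case $d=4$ to Galton--Watson trees with finite variance, and Aurillard \cite{Au} studied the positivity of $\gamma$ for stable trees. For a related functional of an infinite tree, Bai and Hu \cite{BH} proved that the variance is linear when $d>8$ and that a central limit theorem holds when $d>16$. We know of no earlier result on the rate of upper deviations in \eqref{LLN}. Our first theorem shows that a single function governs all of them, from the scale of the fluctuations up to the maximal value $R_n=n$.

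\begin{theorem}\label{main}
In every dimension, there is a continuous convex function $I:[0,1]\to[0,\infty)$, which vanishes exactly on $[0,\gamma]$, such that
$$\frac{\log\P(R_n\ge nx)}{nI(x)}\longrightarrow-1\qquad\text{as }nI(x)\to\infty,$$
uniformly in $n\ge1$ and $x\in(\gamma,1]$. Moreover, there is a constant $C$ such that, for all $n$ and $x$,
$$\P(R_n\ge nx)\le(2+nI(x))^C\,e^{-nI(x)}.$$
\end{theorem}

Moderate deviations are therefore described by the behaviour of $I$ near $\gamma$. Set $V_n=\Var(R_n)$ and $v(n)=V_n/n$.

\begin{theorem}\label{near}
As $\ve\downarrow0$,
\begin{enumerate}
\item[$\bullet$] if $d\ge6$,
$$I(\gamma+\ve)\sim\frac{\ve^2}{2v(\lfloor\ve^{-2}\rfloor)},$$
where $v(n)$ has a finite positive limit if $d\ge7$, and $v(n)\asymp\log n$ if $d=6$;
\item[$\bullet$] if $d=5$,
$$I(\gamma+\ve)\asymp\ve^4;$$
\item[$\bullet$] if $d=4$,
$$I(\ve)\asymp\ve^4\exp(-K_\theta/\ve);$$
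\item[$\bullet$] if $d\le3$, the limit $\kappa_d=-\lim_{t\to\infty}t^{-4/(4-d)}\log\P(\mathsf V\ge t)$ exists in $(0,\infty)$, and
$$I(\ve)\sim\kappa_d\,(\ve/c_\theta)^{4/(4-d)}.$$
\end{enumerate}
\end{theorem}

For instance, when $d=4$ we get, for every $t>1$,
$$-\log\P\Big(R_n\ge t\,\frac{K_\theta\, n}{\log n}\Big)\asymp\frac{n^{1-1/t}}{(\log n)^4}.$$
The picture behind the case $d\le5$ is as follows. Small trees visit more sites per edge than large ones. To visit $nx$ sites, the tree behaves like a chain of nearly disjoint pieces of size $m$, where $\E[R_m]\approx xm$, and pays a constant per piece. From dimension six on, Gaussian fluctuations are cheaper. We do not identify the multiplicative constants in dimensions four and five, nor the one in $v(n)\asymp\log n$.

Let us describe the proofs. Section 2 starts from a splitting of $\T_n$ into three independent uniform trees, which is a discrete form of Aldous' decomposition of the Brownian tree \cite{Al}. It plays the role of the dyadic decomposition used by Le Gall \cite{LG} for ordinary random walk. We bound all moments of the overlap between the pieces by tree-graph inequalities in the spirit of \cite{AN}, and we deduce moment estimates for $R_n$.

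In Section 3 we prove the two theorems. The existence of $I$ comes from gluing two trees at extreme points, as for lattice trees \cite{Kl}, and from approximate subadditivity, as in \cite{HK}. This gluing costs a power of $n$, which is too much for Theorem \ref{main}. The key step (Proposition \ref{glue}) is a gluing whose cost is only a power of the logarithm of the probabilities involved. The matching lower bound on $\P(R_n\ge nx)$ also uses a differential inequality of the type introduced for branched polymers in \cite{BFG}. Section 4 contains two estimates needed in the critical dimensions four and six.

\medskip\noindent{\it Notation.} The positive constants $c,C$ depend only on $\theta$ unless otherwise indicated, and $f\asymp g$ means $cg\le f\le Cg$. We use two scales, for intersections and for fluctuations respectively:
$$\begin{array}{c|ccccc}
&d\le3&d=4&d=5&d=6&d\ge7\\\hline
s(n)&n^{d/4}&n/\log^2(n+10)&n^{3/4}&n^{1/2}&n^{1/4}\\
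\sigma(n)&s(n)&s(n)&s(n)&(n\log(n+10))^{1/2}&n^{1/2}
\end{array}$$
For $1\le k\le n$, they satisfy
\begin{equation}\label{scales}
s(k)\le C(k/n)^{1/4}s(n),\qquad\sigma(k)\le C(k/n)^{1/4}\sigma(n),\qquad\sigma(n)/n\le\sigma(k)/k.
\end{equation}

\section{Splitting the tree}

\subsection{Three independent pieces}

The contour of $\T_n$ visits its $2n$ corners at times $0,1,\dots,2n$, time $2n$ being identified with time $0$. Let $Z_t$ be the position at time $t$. Since $\theta$ is symmetric, the law of the tree and of the positions, up to translation, is invariant under re-rooting at any fixed time. Let $\cS(n)$ be the set of visited sites, translated so that a uniformly chosen vertex sits at $0$. Every vertex has a corner, so the law of $\cS(n)$ is at most twice the law of $\{Z_0,\dots,Z_{2n}\}$.

Set $w_n=4^{-n}\binom{2n}{n}\asymp(n+1)^{-1/2}$, so that $\sum w_nz^n=(1-z)^{-1/2}$.

\begin{lemma}\label{split}
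For $n\ge1$, one can write $\T_n$ as the union of three trees sharing one vertex, whose numbers of edges satisfy
\begin{equation}\label{sizes}
\P\big((N_1,N_2,N_3)=(k_1,k_2,k_3)\big)=\frac{w_{k_1}w_{k_2}w_{k_3}}{(2n+1)w_n},\qquad k_1+k_2+k_3=n.
\end{equation}
Given these numbers, the three pieces are independent uniform trees, each with a uniform marked vertex, and they are glued at the marked vertices. Moreover, for every integer $1\le h\le n/2$,
\begin{equation}\label{unbal}
\P(\max_iN_i\ge n-2h\mid R_n)\ge c(h/n)^3.
\end{equation}
\end{lemma}

\begin{proof}
Take three plane trees, each with a marked vertex. Write the contour of the $k$-th one as $P_kQ_k$, where $P_k$ ends at the first visit of the marked vertex. Identify the marked vertices to form the tree with contour $P_1Q_2P_2Q_3P_3Q_1$, and record the times $i\le j$ at which $Q_2$ and $Q_3$ end. This map is injective. Indeed, the common vertex $o$ is the last common ancestor of the vertices visited at times $i$ and $j$, and $P_1,P_2,P_3$ end at the first visits of $o$ from times $0,i,j$ on. There are $4^n(2n+1)w_n$ triples with $n$ edges in total, which is also the number of plane trees with $n$ edges and two times $0\le i\le j\le2n$. So the map is a bijection, and choosing $(i,j)$ uniformly gives the first assertions.

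In any tree with $n$ edges, consider a highest vertex having at least $h$ edges above it. Each branch above it has at most $h$ edges, so some consecutive branches have between $h$ and $2h$ edges in total. They form an interval of the contour. After a uniform re-rooting, the times $0,i,j$ fall in this interval, in this order, with probability at least $c(h/n)^3$. The complementary arc of the contour is then not cut, so it lies in a single piece. This proves \eqref{unbal}.
\end{proof}

Note that $\P(N_1=k)=w_k/((2n+1)w_n)$ for $0\le k\le n$. Let $\cS_i$ be the set visited by the $i$-th piece, seen from the common vertex, and let $R^{(i)}=\#\cS_i-1$. Then
\begin{equation}\label{rec}
R_n=R^{(1)}+R^{(2)}+R^{(3)}-J,\qquad\#(\cS_1\cap\cS_2)-1\le J\le\sum_{i<j}\big(\#(\cS_i\cap\cS_j)-1\big).
\end{equation}

By the ballot formula and Stirling's formula, a given nonnegative path $\omega$ of length $k\le n$, going from $0$ to $j$, satisfies
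\begin{equation}\label{prefix}
\P(\text{the contour function of $\T_n$ begins with }\omega)\le C2^{-k}(j+1)e^{-cj^2/n}.
\end{equation}

\begin{lemma}\label{displ}
For $1\le h\le2n$ and $q\ge1$, we have $\|\max_{t\le h}|Z_t|\|_q\le Cqh^{1/4}$.
\end{lemma}

\begin{proof}
There are at most $C2^k(j+1)k^{-3/2}e^{-cj^2/k}$ paths $\omega$ as above. By \eqref{prefix} and time reversal, the height at any time $k$ thus has $L^q$ norm at most $C\sqrt{qk}$. Hoeffding's inequality and re-rooting give $\|Z_{t+k}-Z_t\|_q\le Cqk^{1/4}$. For $q\ge8$, dyadic chaining bounds the norm of the maximum by $C\sum_{i\ge0}2^{i/q}q(2^{-i}h)^{1/4}$.
\end{proof}

\subsection{Intersections}\label{sec-inter}

We will compare $\T_n$ with slightly subcritical trees. Given $n$, set
$$r=n^{1/4},\qquad\lambda=\frac1{2\sqrt n},\qquad p=\frac{1-\lambda}2,\qquad\varrho=\frac p{1-p}.$$
Let $\bt$ be the tree whose contour function is a walk that goes up with probability $p$, stopped just before it hits $-1$. It is a geometric Galton--Watson tree with mean $\varrho$. With probability $1-p$ it is trivial. Otherwise it consists of two independent copies of $\bt$ whose roots are joined by an edge. Its number of edges satisfies
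\begin{equation}\label{boltz}
\P(|\bt|=k)\asymp(k+1)^{-3/2}(1-\lambda^2)^k,\qquad\E|\bt|=p/\lambda.
\end{equation}
Let $u(x)$ be the probability that the walk indexed by $\bt$ visits $x$, and let $G=\sum_{k\ge0}\varrho^k\theta^{*k}$. We write $u_0,G_0$ for the same functions when $\lambda=0$. Then $u\le u_0$, $u\le G$, $\|G\|_1\le Cr^2$, and the decomposition of $\bt$ gives
\begin{equation}\label{equ}
u=\delta_0+\varrho\,(1-u)(\theta*u).
\end{equation}
Put $f_a(x)=(1+|x|)^{-a}$. For $d\ge3$ we have, uniformly in $n$,
\begin{equation}\label{green}
G\le G_0\le Cf_{d-2},\qquad|\nabla G|\le Cf_{d-1},\qquad G(x)\ge c_Lf_{d-2}(x)\ \text{ if }|x|\le Lr,
\end{equation}
where $\nabla$ is the discrete gradient. These standard bounds follow by summing the Gaussian estimates of \cite{HS} for the lazy walk $(\delta_0+\theta)/2$. For $d=4$, Theorem 1.1 of \cite{Zhu} reads, in our notation,
\begin{equation}\label{zhu}
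u_0(x)\sim\frac1{\|x\|^2\log\|x\|}\quad\text{as }x\to\infty,\qquad\text{where }\|x\|^2=x\cdot M_\theta^{-1}x.
\end{equation}

The \emph{comb} is made of a path with $H$ edges, called the spine, where $\P(H\ge i)=\varrho^i$, and of independent copies of $\bt$ grafted to the left of its $H+1$ vertices. Consider its contour function from the root to the tip of the spine. For a nonnegative path $\omega$, let $\pi(\omega)$ be the probability that the walk defining $\bt$ begins with $\omega$. Multiplying the weights gives
\begin{equation}\label{comb}
\P(\text{the contour function of the comb is }\omega)=\lambda\,\pi(\omega).
\end{equation}

\begin{proposition}\label{inter}
There is $\ve_0\in(0,1]$ such that the following holds. Let $1\le k,k'\le n$, and let $\cS,\cS'$ be independent and distributed as $\cS(k),\cS(k')$. Let $A=\{x:|x\cdot\be|\le\ell\}$, where $\be$ is a unit vector and $\ell\ge1$. Then, for every integer $q\ge1$,
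$$\|\#(\cS\cap\cS')\|_q\le Cq^3\sqrt{s(k)s(k')},\qquad\|\#(\cS\cap\cS'\cap A)\|_q\le Cq^3(\ell n^{-1/4})^{\ve_0}\sigma(n).$$
\end{proposition}

\begin{proof}
We allow $A=\Z^d$ in order to treat both bounds together. The $q$-th moment of $\#(\cS\cap\cS'\cap A)$ is the scalar product in $\ell^2(A^q)$ of $\P(x_1,\dots,x_q\in\cS)$ and $\P(x_1,\dots,x_q\in\cS')$. By the Cauchy--Schwarz inequality and \eqref{scales}, we may take $k=k'=n$. If $d\le3$, both bounds follow from Lemma \ref{displ} by counting the points of $A$ in a ball. Assume $d\ge4$.

Summing \eqref{comb} over extensions, the contour function of the comb begins with a given path $\omega$, of length $n$ and ending at $j$, with probability $(j+1)\pi(\omega)\ge c(j+1)2^{-n}e^{-2\lambda j}$. By \eqref{prefix}, the first half of the contour of $\T_n$ thus has a bounded density with respect to an initial part of the comb. The same holds for the second half, by time reversal. We may therefore replace $\cS,\cS'$ by the sets visited by two independent combs.

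Fix $x_1,\dots,x_q$. For $B\subset\{1,\dots,q\}$, let $U_B(z)$ be the probability that the walk indexed by $\bt$ and started at $z$ visits every $x_b$, $b\in B$. If $\#B\ge2$, the decomposition of $\bt$ and the bound $p\,\theta*U_{B'}\le U_{B'}$ give
$$(1-p)U_B\le p\,\theta*U_B+2\sum U_{B_1}U_{B_2},\qquad\text{hence}\qquad U_B\le4\,G*\sum U_{B_1}U_{B_2}.$$
The sums are over ordered partitions of $B$ into two nonempty sets. By iteration, $U_B\le4^{\#B}\sum_\tau D_\tau$, where $\tau$ runs over plane binary trees with leaves labelled by $B$. Here $D_\tau(z)=u(x_b-z)$ if $\tau$ is the single leaf $b$, and $D_\tau=G*(D_{\tau_1}D_{\tau_2})$ if $\tau$ has subtrees $\tau_1,\tau_2$. Now assign each $x_b$ to a tree of the comb that visits it. The probability that the comb visits $x_1,\dots,x_q$ is at most $4^q$ times a sum of at most $4^qq!$ terms of the form
\begin{equation}\label{diagram}
\sum_{z_1,\dots,z_j}\ \prod_{i=1}^jG(z_i-z_{i-1})D_{\tau_i}(z_i),
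\end{equation}
where $z_0=0$ and the labels of $\tau_1,\dots,\tau_j$ partition $\{1,\dots,q\}$.

Let $K_\tau(z,z')$ be the sum of $D_\tau(z)D_\tau(z')$ over all values in $A$ of the points labelling $\tau$. This kernel is symmetric. Set
$$N_\tau=\sup_z\|K_\tau(z,\cdot)\|_2,\qquad g=\|G\|_{4/3},\qquad\Gamma=g^2\,\|u\|_{4/3}\,\sup_z\|u(\cdot-z)\mathbf 1_A\|_{4/3}.$$
For a leaf, Young's inequality gives $g^2N_\tau\le\Gamma$. Otherwise $K_\tau=GK'G$ as operators, where $K'$ is the entrywise product of $K_{\tau_1}$ and $K_{\tau_2}$. The row and column sums of $K'$ are at most $N_{\tau_1}N_{\tau_2}$, and so is its norm on $\ell^{4/3}$. Young's inequality then gives $N_\tau\le g^2N_{\tau_1}N_{\tau_2}$. By induction, $g^2N_\tau\le\Gamma^{\#B}$.

By Young's inequality for kernels, $K_\tau$ maps $\ell^{4/3}$ to $\ell^4$ with norm at most $N_\tau$. Hence every entry of $GK_\tau G$ is at most $g^2N_\tau$. Square \eqref{diagram}, sum over $A^q$, and then sum over $(z_j,z_j'),\dots,(z_1,z_1')$ in this order. The result is at most $\Gamma^q$. We conclude that
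$$\|\#(\cS\cap\cS'\cap A)\|_q\le Cq^2\,\Gamma.$$

It remains to bound $\Gamma$. To estimate an $\ell^a$ norm, we use the pointwise bound on $\{|x|\le r\}$, and the supremum together with the $\ell^1$ norm outside. If $d\ge7$, this gives $\Gamma\le g^4\le Cn^{1/4}$, which implies both assertions. Let $4\le d\le6$. Set $\alpha=1/\log(n+10)$ if $d=4$ and $\alpha=1$ otherwise. Then $\|u\|_1\le C\alpha r^2$, by \eqref{LLN} and \eqref{boltz}. From \eqref{green} and \eqref{zhu} we get
\begin{equation}\label{norms}
\|G\|_a\le Cr^{2-d+d/a},\qquad\|u\|_a\le C\alpha r^{2-d+d/a},\qquad a\in\{4/3,7/5\}.
\end{equation}
So $\Gamma\le C\alpha^2r^{8-d}=Cs(n)$. Finally, let $A$ be a slab with $\eta=\ell/r\le1$, and let $L=\eta^{-1/(2d)}$. At most $C\eta L^dr^d$ points of $A$ lie within distance $Lr$ of $z$. Using H\"older's inequality on these points, and $u\le C\alpha(Lr)^{2-d}$ on the others, we obtain
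$$\|u(\cdot-z)\mathbf 1_A\|_{4/3}\le C\alpha r^{2-d/4}\big((\eta L^d)^{1/28}+L^{-1/2}\big).$$
This gains a positive power of $\eta$, as required.
\end{proof}

\subsection{Moments of the range}

For a sequence $(y_k)$, set $\bar y_n=3\E[y_{N_1}]/n$. Using the law of $N_1$ and $2nw_n=(2n-1)w_{n-1}$, one checks that
\begin{equation}\label{ident}
\bar y_n-\bar y_{n-1}=\frac{3(y_n-n\bar y_n)}{2n(n-1)},\qquad n\ge2.
\end{equation}
We write $e_n=\E[R_n]$ and $a_n=\bar e_n$.

\begin{lemma}\label{mean}
The sequence $a_n$ decreases to $\gamma$, and $\gamma<1$. We have $a_{n-1}-a_n\le Cs(n)/n^2$, and also $a_{n-1}-a_n\ge cs(n)/n^2$ if $d\le5$ and $n$ is large. For $1\le k\le n$,
$$k(a_k-a_n)+|e_k-a_nk|\le Cs(n).$$
If $d\ne4$, then $n(a_n-\gamma)+|e_n-\gamma n|\le Cs(n)$.
\end{lemma}

\begin{proof}
By \eqref{rec}, $e_n=na_n-\E[J]$. So \eqref{ident} gives $a_{n-1}-a_n=3\E[J]/(2n(n-1))$. Proposition \ref{inter} shows that $\E[J]\le Cs(n)$, and $e_n/n\to\gamma$ by \eqref{LLN}. All the upper bounds follow by summation. Also $\gamma\le a_2<a_1\le1$.

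Let $d\le5$, and let $\varphi(x)$ be the average of $\P(x\in\cS(k))$ over $k\in[n/4,n/3]$. Every probability in \eqref{sizes} is at least $c/n^2$, so $\E[J]\ge c\sum_{x\ne0}\varphi(x)^2$. By \eqref{LLN} and Lemma \ref{displ}, the mass of $\varphi$ in a ball of radius $Cn^{1/4}$ is at least $cn^{d/4}$, $cn/\log n$ or $cn$, according as $d\le3$, $d=4$ or $d=5$. The Cauchy--Schwarz inequality gives $\E[J]\ge cs(n)$.
\end{proof}

The proof of the next lemma is postponed to subsection \ref{sec-six}.

\begin{lemma}\label{six}
Set $\Sigma_n=\sum_{k\ge1}k^{-3/2}(1-\frac1{4n})^kV_k$. For large $n$, we have $\Sigma_n\asymp\sqrt n\log n$ if $d=6$, and $\Sigma_n\ge c\sqrt n$ if $d\ge7$.
\end{lemma}

\begin{proposition}\label{var}
We have $V_n\le C\sigma(n)^2$. If $d\ge7$, then $v(n)$ has a positive limit. If $d=6$, then $v(n)\asymp\log n$ for large $n$, and $v(k)\sim v(n)$ uniformly for $n/\log^2n\le k\le n$. If $d\ge6$, then $(R_n-\gamma n)/\sqrt{V_n}$ converges in law to a standard Gaussian variable.
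\end{proposition}

\begin{proof}
The case $d\le3$ follows from Lemma \ref{displ}. By \eqref{rec}, Proposition \ref{inter} and Lemma \ref{mean},
\begin{equation}\label{centered}
\Big\|R_n-e_n-\sum_{i=1}^3(R^{(i)}-e_{N_i})\Big\|_4\le Cs(n).
\end{equation}
Let $b_n=\bar V_n$. From \eqref{centered} and then \eqref{ident},
\begin{equation}\label{bn}
|\sqrt{V_n}-\sqrt{nb_n}|\le Cs(n),\qquad|b_n-b_{n-1}|\le C\big(s(n)n^{-3/2}\sqrt{b_n}+s(n)^2n^{-2}\big).
\end{equation}
If $d\in\{4,5\}$ or $d\ge7$, summing the second bound gives $\max_{k\le n}b_k\le C\sigma(n)^2/n$, hence $V_n\le C\sigma(n)^2$. If $d\ge7$, it also shows that $b_n$, and therefore $v(n)$, converges. The limit is positive by Lemma \ref{six}.

Let $d=6$. Since $b_n\asymp n^{-3/2}\sum_{k\le n}k^{-1/2}V_k$, Lemma \ref{six} gives $b_n\le C\log n$, so $V_n\le C\sigma(n)^2$. For small $\delta$, the indices $k\in[\delta n,n/\delta]$ then carry half of $\Sigma_n$. Applying this with $\lfloor\delta n\rfloor$ in place of $n$ gives $b_n\ge c\log n$. The remaining assertions on $v$ follow from \eqref{bn}.

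Let $d\ge6$ and $\mu_n=\|R_n-e_n\|_4/\sigma(n)$. We have $\sigma(k)^4\le(k/n)^2\sigma(n)^4$ for $k\le n$, and $3\E[(N_1/n)^2]\to3/5$. So \eqref{centered} gives $\mu_n\le(\frac23\max_{k\le n}\mu_k^4+C)^{1/4}+C$ for large $n$, and $(\mu_n)$ is bounded. Now iterate the splitting $j$ times. For fixed $j$, up to an error $o(\sigma(n))$ in $L^2$, the variable $R_n-\gamma n$ is a sum of $3^j$ terms that are independent and centered given the sizes. The sum of their conditional variances, divided by $V_n$, tends to $1$ in probability. The sum of their fourth moments is at most $C((3/5)^j+o(1))V_n^2$. Lyapunov's theorem, with $j\to\infty$ slowly, completes the proof.
\end{proof}

\begin{proposition}\label{expo}
For every $b>0$ there is a constant $C_b$ such that, for all $m\ge1$, $n\ge0$ and $0\le\beta\le b/\sigma(m)$,
$$\log\E\big[e^{\beta(R_n-a_mn)}\big]\le C_b(1+n/m).$$
\end{proposition}

\begin{proof}
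Split $\T_n$ repeatedly until all pieces have at most $m$ edges. No splitting decreases the number of pieces with at least $m/4$ edges. Each splitting increases it with probability at least $c$, and it never exceeds $4n/m$. So the number of splittings is dominated by a sum of $\lceil4n/m\rceil$ independent geometric variables. Given all the sizes, the final pieces are independent uniform trees. Since $J\ge0$, there is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, $\beta\ge0$ and any real $a$,
\begin{equation}\label{crit}
\max_{k\le m}\log\E[e^{\beta(R_k-ak)}]\le\eta\quad\Longrightarrow\quad\log\E[e^{\beta(R_n-an)}]\le C\eta(1+n/m)\ \text{ for all }n.
\end{equation}

Fix an integer $L$ with $\sigma(Lm)\ge2\sigma(m)$ for all $m$. For $k\le m$, the variable $X=(R_k-a_mk)/\sigma(m)$ satisfies $\|X\|_2\le C$, by Lemma \ref{mean} and Proposition \ref{var}. We claim that, for a small $\delta>0$, we have $\E[e^{\delta X}]\le2$ whenever $m$ is a power of $L$ and $k\le m$. This is clear for $m=1$. If it holds for $m$, then for $0\le\delta'\le\delta/2$,
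$$\E[e^{\delta'X}]\le1+\delta\,\E[X_+e^{\delta X/2}]\le1+C\delta.$$
By \eqref{crit},
\begin{equation}\label{step}
\log\E[e^{\beta(R_n-a_mn)}]\le C\delta(1+n/m)\qquad\text{for }0\le\beta\le\delta/(2\sigma(m)).
\end{equation}
Take $\beta=\delta/\sigma(Lm)$ and $n\le Lm$. Replacing $a_m$ by $a_{Lm}$ adds at most $CL\delta$. So the claim holds for $Lm$, provided $\delta$ was chosen small.

Thus \eqref{step} holds for all powers of $L$. Given $b$ and a large $m$, apply it to a power $m'\in[c_bm,m]$ such that $b\sigma(m')\le\delta\sigma(m)/2$, and use $a_{m'}-a_m\le C\sigma(m)/m'$. For bounded $m$, use $R_n\le n$.
\end{proof}

\section{The rate function}

\subsection{Gluing two trees}

Set $F(n,y)=-\log\P(R_n\ge y)$. By considering a path with equal nonzero jumps, we see that $F(n,y)\le Cn$ for $y\le n$.

\begin{proposition}\label{glue}
Let $n=n_1+n_2$ with $n_1,n_2\ge1$, and write $F_i=F(n_i,y_i)$.
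\begin{enumerate}
\item[\rm(i)] We have $F(n,y_1+y_2)\le F_1+F_2+C\log n$.
\item[\rm(ii)] Let $K\ge2$. If $n_1,n_2\ge n/K$ and $F_1,F_2\le K$, then
$$F\big(n,\,y_1+y_2-\sigma(n)/K\big)\le F_1+F_2+C\log K.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a unit vector $\be$ that is orthogonal to no nonzero point of $\Z^d$.

(i) The sizes in Lemma \ref{split} are $(n_1,n_2,0)$ with probability at least $c/n^2$. Given the pieces and their jumps, with probability at least $(n+1)^{-2}$ the marked vertex maximizes $x\cdot\be$ in the first piece and minimizes it in the second. In that case $J=0$.

(ii) Let $A$ be a large constant. In this proof, $c$ and $C$ do not depend on $A$. Set
$$\delta=K^{-A},\qquad h=\lfloor\delta n\rfloor,\qquad\Delta=\sigma(n)/(10K).$$
If $h=0$, then $\log n\le A\log K$ and we use (i). Otherwise $h\ge\delta n/2$, and $\Delta/\sigma(h)\ge cK^{A/4-1}$ by \eqref{scales}.

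We first replace the fixed sizes $n_i$ by windows of sizes. Split $\T_{n_i}$. By \eqref{unbal} and symmetry, the event $\{R_{n_i}\ge y_i,\ N_1\ge n_i-2h\}$ has probability at least $c\delta^3e^{-F_i}$. By Proposition \ref{expo}, a piece with $k\le2h$ edges has range larger than $a_hk+\Delta$ with probability at most $Ce^{-\Delta/\sigma(h)}$. For large $A$ this is negligible compared with $\delta^3e^{-K}$, uniformly in $K\ge2$. Since $J\ge0$ and $\P(N_1=k)\le CK/n$ for $k\ge n_i/2$, we obtain
\begin{equation}\label{window}
\frac1n\sum_{k=n_i-2h}^{n_i}\P\big(R_k\ge y_i-a_h(n_i-k)-2\Delta\big)\ge c\delta^4e^{-F_i}.
\end{equation}

Now split $\T_n$, and consider the event $E$ where the following properties hold:
\begin{itemize}
\item for $i=1,2$, we have $n_i-2h\le N_i\le n_i$ and $R^{(i)}\ge y_i-a_h(n_i-N_i)-2\Delta$;
\item $R^{(3)}\ge a_hN_3-\Delta$;
\item the marked vertex of the first piece, resp.\ of the second piece, is visited by the cyclic contour of this piece within $h$ steps after a corner that maximizes, resp.\ minimizes, $x\cdot\be$.
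\end{itemize}
The first property forces $N_3\le4h$, so the second has conditional probability at least $1/2$ by Chebyshev's inequality. The third has conditional probability at least $c\delta^2$, because $h$ steps visit at least $h/2$ vertices. With \eqref{sizes} and \eqref{window}, this gives $\P(E)\ge c\delta^{10}e^{-F_1-F_2}$. On $E$ we have $R_n\ge y_1+y_2-5\Delta-J$.

Let $q=\lceil20AK\rceil$, and condition on sizes allowed by $E$. By Lemma \ref{displ} and a union bound, outside an event of probability $C\delta^{-1}e^{-q}$, neither of the first two pieces moves by more than $\ell=Cqh^{1/4}$ during $h$ steps of its contour. If $E$ also holds, then $\cS_1\cap\cS_2$ lies in the slab $\{|x\cdot\be|\le\ell\}$. Hence $J$ is at most
$$\#\{x\in\cS_1\cap\cS_2:|x\cdot\be|\le\ell\}+\#(\cS_1\cap\cS_3)+\#(\cS_2\cap\cS_3)-2.$$
By Proposition \ref{inter}, the $L^q$ norm of this variable is at most $Cq^4\delta^{\ve_0/8}\sigma(n)$. For large $A$ this is less than $\Delta/e$, uniformly in $K\ge2$. By Markov's inequality,
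$$\P(E\cap\{J>\Delta\})\le C\delta^{-1}e^{-q}\le\P(E)/2$$
for large $A$. Fixing such an $A$ proves (ii).
\end{proof}

\subsection{Construction and first properties}

By Proposition \ref{glue}(i), the sequence $F(n,nx)$ is subadditive up to an error $C\log n$. Since $\sum n^{-2}\log n<\infty$, the theorem of de Bruijn and Erd\H os \cite{BE} shows that
$$I(x)=\lim_{n\to\infty}F(n,nx)/n$$
exists for every $x\le1$. Repeated doubling in (i) gives
\begin{equation}\label{crude}
nI(x)\le F(n,nx)+C\log(2n).
\end{equation}
The function $I$ is finite and nondecreasing. It is midpoint convex by (i), hence convex. By \eqref{LLN}, it vanishes for $x<\gamma$, and then at $\gamma<1$ by continuity. For $\beta\ge0$, set $\Lambda(\beta)=\sup_{x\le1}(\beta x-I(x))$ and
$$W_n(\beta)=e^{-n\Lambda(\beta)}\,\E[e^{\beta R_n}].$$
For $n\ge1$ we have $W_n(\beta)\le(2n)^C$ by \eqref{crude}, and $\liminf n^{-1}\log W_n(\beta)\ge0$ by Markov's inequality.

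\begin{lemma}\label{susc}
For all $\beta\ge0$ and $t>0$, we have $\sum_{n\ge0}w_nW_n(\beta)e^{-tn}\ge t^{-1/2}$. Moreover, $I$ is continuous at $1$.
\end{lemma}

\begin{proof}
For real $t$, let $\chi_N(t)$ be the sum over $n\le N$. By \eqref{rec}, $W_n\le\E[W_{N_1}W_{N_2}W_{N_3}]$. With \eqref{sizes}, this gives $-2\chi_N'\le\chi_N^3$, that is, $(\chi_N^{-2})'\le1$. Hence $\chi_N(t)^{-2}\le\chi_N(-t')^{-2}+t+t'$ for $t,t'>0$. Let $N\to\infty$, so that $\chi_N(-t')\to\infty$, and then let $t'\to0$.

As $\beta\to\infty$, we have $\Lambda(\beta)-\beta\to-I(1-)$. By dominated convergence,
$$\sum_nw_n\P(R_n=n)e^{n(I(1-)-t)}\ge t^{-1/2}\qquad\text{for all }t>0.$$
This is impossible if $I(1)>I(1-)$.
\end{proof}

\begin{lemma}\label{double}
If $K\ge2$ and $F(n,y)\le K$, then
$$nI\Big(\frac{y-C\sigma(n)/K}n\Big)\le F(n,y)+C\log K.$$
\end{lemma}

\begin{proof}
Let $K_j=4^jC_0K$, where $C_0$ is large. Set $y_0=y$, $y_{j+1}=2y_j-\sigma(2^{j+1}n)/K_j$ and $F_j=F(2^jn,y_j)$. By induction, Proposition \ref{glue}(ii) gives $F_{j+1}\le2F_j+C\log K_j\le K_{j+1}$. Hence $2^{-j}F_j\le F_0+C\log K$. By \eqref{scales}, we also have $2^{-j}y_j\ge y-C\sigma(n)/K$. Let $j\to\infty$.
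\end{proof}

Set $\ve_m=\sigma(m)/m$. Define $x_m=a_m$ if $d\le5$, and $x_m=\gamma+\ve_m$ if $d\ge6$. By Lemma \ref{mean}, $x_m$ decreases to $\gamma$ and, for large $m$,
\begin{equation}\label{xm}
x_m-x_{2m}\asymp\ve_m,\qquad|x_m-a_m|\le C\ve_m.
\end{equation}

\begin{proposition}\label{order}
For large $m$, we have $I(x_m)\asymp1/m$. In particular, $I>0$ on $(\gamma,1]$.
\end{proposition}

\begin{proof}
Proposition \ref{expo} and Markov's inequality give, for every $k\ge1$,
\begin{equation}\label{chernoff}
kI(x)\ge(x-a_k)/\ve_k-C.
\end{equation}
Take $k=2^jm$. By \eqref{xm} and \eqref{scales}, $x_m-a_k\ge(cj-C)\ve_k$. A large fixed $j$ gives $I(x_m)\ge c/m$.

For the upper bound, first let $d\le5$, and split $\T_m$. We have
$$3\E[e_{N_1}-a_{2m}N_1]=m(a_m-a_{2m})\ge c\sigma(m).$$
The variable in the expectation is at most $C\sigma(m)$, and $\P(N_1<\delta m)\le C\sqrt\delta$ for large $m$. So, for a small fixed $\delta$, some $k\in[\delta m,m]$ satisfies $e_k\ge a_{2m}k+c\sigma(m)$. Since $V_k\le C\sigma(m)^2$, Cantelli's inequality gives $F(k,a_{2m}k+c\sigma(m)/2)\le C$. Lemma \ref{double}, with a large constant $K$, yields $I(x_{2m})\le C/m$.

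If $d\ge6$, Proposition \ref{var} gives $F(m,\gamma m+2\sigma(m))\le C$, and Lemma \ref{double} yields $I(x_m)\le C/m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The stated properties of $I$ have been established. Fix a large $m_0$. On $[x_{m_0},1]$, the function $I$ is continuous and positive, and the monotone functions $F(n,n\,\cdot)/n$ converge to it uniformly. Together with \eqref{crude}, this proves the theorem on this interval.

Let $\gamma<x<x_{m_0}$, and choose $m\ge m_0$ with $x_{2m}\le x\le x_m$. By \eqref{xm}, $x+2\ve_m\le x_{m'}$ for some $m'\ge cm$. Proposition \ref{order} thus gives
\begin{equation}\label{local}
I(z)\asymp1/m\quad\text{and}\quad|z-a_m|\le C\ve_m\qquad\text{for all }z\in[x,x+2\ve_m].
\end{equation}
By convexity, the slope of $I$ on $(-\infty,x+\ve_m]$ is at most $C/\sigma(m)$.

\medskip\noindent{\it Upper bound on the probability.} We may assume that $K=nI(x)\ge2$ and $F(n,nx)\le K$. Then $n\asymp Km$, so $\sigma(n)/K\le C\sigma(m)$. Lemma \ref{double} and the bound on the slope give
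$$nI(x)-C\le F(n,nx)+C\log K.$$
This is the last assertion of the theorem.

\medskip\noindent{\it Lower bound on the probability.} We look for nearly optimal blocks of size comparable to $m$, and then glue them. Let $L$ be a large integer. The constants $c,C$ do not depend on $L$. Set
$$z=x+L^{-1/2}\ve_m,\qquad g(\beta)=\Lambda(\beta)-\beta z.$$
Then $g(\beta)\ge-I(z)\ge-C/m$. Also $g(\beta)\ge\beta\ve_m-I(z+\ve_m)$, so there is $\beta_1\le C/\sigma(m)$ with $g(\beta_1)\ge1/m$.

Fix $\beta\in[0,\beta_1]$. For $k\ge1$, put $\tau=2+k/m$, $Y=e^{\beta(R_k-zk)}$ and
$$H_k=\max_{y\in\{0,\dots,k\}}\big(\beta(y-zk)-F(k,y)\big)=\log\sup_{t>0}t\,\P(Y\ge t).$$
Proposition \ref{expo} and \eqref{local} give $\E[Y^2]\le e^{C\tau}$. Since $\sigma(k)\le C\tau\sigma(m)$, Lemma \ref{mean} and Chebyshev's inequality give
\begin{equation}\label{median}
F\big(k,zk-C\tau^2\sigma(m)\big)\le\log2.
\end{equation}
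In particular $H_k\ge-C\tau^2$. Integrating the bound $\P(Y\ge t)\le\min(1,e^{H_k}/t,\E[Y^2]/t^2)$, we get
\begin{equation}\label{weak}
W_k(\beta)=e^{-kg(\beta)}\E[Y]\le C\tau^2e^{H_k-kg(\beta)}.
\end{equation}
Let $y$ attain the maximum defining $H_k$. Markov's inequality gives $F(k,y)\ge2\beta(y-zk)-C\tau$, and therefore
\begin{equation}\label{cost}
F(k,y)\le C\tau+2(kg(\beta)-H_k).
\end{equation}
If $H_k\ge kg(\beta)$, we can thus apply Lemma \ref{double} with $K=C\tau$, which gives $F(k,y)\ge\beta y-k\Lambda(\beta)-C\log\tau$. In all cases $H_k\le kg(\beta)+C\log\tau$. By \eqref{weak}, $W_k(\beta)\le\tau^{C_1}$ for some constant $C_1$.

Apply Lemma \ref{susc} with $t=1/(L^Am)$, where $A=2C_1+2$. By the last bound, the terms with $k<Lm$ or $k>L^{A+1}m$ contribute at most $t^{-1/2}/2$ when $L$ is large. Since $\sum w_ke^{-tk}\le2t^{-1/2}$, some $k\in[Lm,L^{A+1}m]$ satisfies $W_k(\beta)\ge1/4$. For this $k$ and the corresponding $y$, \eqref{weak} and \eqref{cost} give
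\begin{equation}\label{block}
\beta(y-zk)-F(k,y)\ge kg(\beta)-C\log L,\qquad F(k,y)\le C_2k/m.
\end{equation}

Call \emph{block} any pair of integers $(k,y)$ with $Lm\le k\le L^{A+1}m$, $0\le y\le k$ and $F(k,y)\le C_2k/m$. By Proposition \ref{expo}, every block satisfies $y-zk\le Ck\ve_m$. The function
$$\phi(\beta)=\min_{\text{blocks}}\frac{F(k,y)-\beta(y-zk)}k$$
is concave, and $\phi(0)=0$. By \eqref{block}, we have $\phi\le-g+\eta/m\le I(z)+\eta/m$ on $[0,\beta_1]$, where $\eta=C(\log L)/L$. In particular $\phi(\beta_1)<0$ for large $L$, so $\phi\le I(z)+\eta/m$ on all of $[0,\infty)$. By linear programming duality, there are two blocks $(k_i,y_i)$ and weights $\alpha_i\ge0$ with sum $1$ such that
$$\sum_i\alpha_i\frac{y_i}{k_i}\ge z,\qquad\sum_i\alpha_i\frac{F(k_i,y_i)}{k_i}\le I(z)+\frac\eta m.$$

Let $n\ge Lm$. Make a list with $\lfloor\alpha_i(n-Lm)/k_i\rfloor$ copies of the $i$-th block. Add one pair given by \eqref{median}, with size in $[Lm,3L^{A+1}m]$, so that the sizes sum to $n$. The list has $\nu\le n/(Lm)$ entries. The values of $y$ sum to at least $nz-C_L\sigma(m)$, and the values of $F$ sum to at most $nI(z)+\eta n/m+1$.

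Divide the list recursively into two parts whose lengths differ by at most one, and glue the parts back together. To form a group of $j$ entries, we use Proposition \ref{glue}(ii) with $K=C_3j^2L^{A+1}$. If $C_3$ is large, the assumption on the sizes holds. So does the assumption on $F$, since by induction each part has cost at most $C_2jL^{A+1}+Cj\log K\le K$. Each gluing lowers $y$ by at most $\sigma(m)$, by \eqref{scales}. The terms $C\log K$ add up to at most $C\nu\log L$. Therefore
$$F\big(n,\,nz-(\nu+C_L)\sigma(m)\big)\le nI(z)+C\,\frac{\log L}L\,\frac nm+1.$$
Now $nz-nx=L^{-1/2}(n/m)\sigma(m)$, and $I(z)\le I(x)+CL^{-1/2}/m$. Hence
$$F(n,nx)\le(1+CL^{-1/2})\,nI(x)$$
as soon as $nI(x)\asymp n/m$ exceeds a constant depending only on $L$ and $\theta$. Since $L$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{near}}

We need one more estimate, which is proved in subsection \ref{sec-four}.

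\begin{lemma}\label{four}
If $d=4$, then $K_\theta/a_n=\log n-4\log\log n+O(1)$.
\end{lemma}

If $d=4$, this lemma gives $1/m\asymp a_m^4\exp(-K_\theta/a_m)$. If $d=5$, Lemma \ref{mean} gives $1/m\asymp(a_m-\gamma)^4$. In both cases, the result follows from Proposition \ref{order} and the monotonicity of $I$.

Let $d\le3$, and let $t$ be a large number that is not an atom of $\mathsf V$. Put $z_n=c_\theta tn^{d/4-1}$. By \eqref{LLN}, $F(n,nz_n)\to-\log\P(\mathsf V\ge t)$. By \eqref{chernoff}, $nI(z_n)\ge ct-C$, so Theorem \ref{main} applies. Since $z_{n+1}/z_n\to1$, it shows that the lower and upper limits of $I(\ve)(c_\theta/\ve)^{4/(4-d)}$, as $\ve\downarrow0$, are both equal to
$$-(1+o(1))\,t^{-4/(4-d)}\log\P(\mathsf V\ge t)\qquad\text{as }t\to\infty.$$
These two limits are finite and positive by Proposition \ref{order}, and they do not depend on $t$. So they coincide, and $\kappa_d$ exists and is their common value. The atoms of $\mathsf V$ are handled by monotonicity.

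Let $d\ge6$, and put $z_n=t\sqrt{v(n)/n}$. The same argument, with Proposition \ref{var} in place of \eqref{LLN}, shows that the lower and upper limits of $nI(\gamma+z_n)$ are both $(1+o(1))t^2/2$ as $t\to\infty$. Proposition \ref{var} also gives $z_{n+1}/z_n\to1$ and $v(\lfloor z_n^{-2}\rfloor)\sim v(n)$, and the result follows. \qed

\section{The critical dimensions}

We use the notation of subsection \ref{sec-inter}. Apart from the estimates of that subsection, the proofs below rely only on \eqref{LLN} and on Lemmas \ref{displ} and \ref{mean}.

\subsection{The mean in dimension four}\label{sec-four}

\begin{proof}[Proof of Lemma \ref{four}]
We first sharpen \eqref{zhu}. Away from $0$, equation \eqref{equ} reads $\theta*u_0-u_0=u_0^2/(1-u_0)$. For a large radius $r_0$, define
$$h_\pm(x)=\frac1{\|x\|^2\,y_\pm(\tau)},\qquad y_\pm(\tau)=\tau-\log\tau\pm\tau^{-1/2},\qquad\tau=\log\|x\|\mp\tfrac12\log r_0.$$
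For $\|x\|\ge r_0$, a Taylor expansion gives
\begin{align*}
\|x\|^4y_\pm^2\Big(\theta*h_\pm-h_\pm-\frac{h_\pm^2}{1-h_\pm}\Big)
&=y_\pm'-1+\frac{(y_\pm')^2}{y_\pm}-\frac{y_\pm''}2+O(\tau\|x\|^{-2})\\
&=\mp\tfrac12\tau^{-3/2}+O(\tau^{-2}\log\tau).
\end{align*}
By \eqref{zhu}, if $r_0$ is large, then $h_-\le u_0\le h_+$ within one jump of the sphere $\{\|x\|=r_0\}$. The three functions vanish at infinity, and $h^2/(1-h)$ increases with $h$. Hence neither $u_0-h_+$ nor $h_--u_0$ can have a positive maximum outside this sphere. It follows that
\begin{equation}\label{sharp}
\|x\|^{-2}u_0(x)^{-1}=\log\|x\|-\log\log\|x\|+O(1).
\end{equation}

Next, set $A_n=(1-\varrho)\|u\|_1=(1+\E[e_{|\bt|}])/(1+\E|\bt|)$. By Lemma \ref{mean},
$$|e_k-a_nk|\le Ck(1+|\log(k/n)|)/\log^2n\qquad\text{for }k\ge\sqrt n.$$
For smaller $k$ we use $|e_k-a_nk|\le k$. With \eqref{boltz}, this gives $A_n=a_n+O(\log^{-2}n)$.

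Summing \eqref{equ} over $\Z^4$ gives $A_n=1-\varrho\sum u\,(\theta*u)$. As $n\to\infty$, $u$ increases to $u_0$ and $A_n\to0$, so $\sum u_0\,(\theta*u_0)=1$. Therefore
\begin{equation}\label{An}
A_n=\sum_x\big(u_0\,(\theta*u_0)-u\,(\theta*u)\big)(x)+O(\lambda).
\end{equation}
By \eqref{equ}, the function $h=u_0-u\ge0$ satisfies $h-\theta*h\le(1-\varrho)\,\theta*u$. It vanishes at infinity, so $h\le C\lambda\,G_0*u$. We also have $\theta*u_0\le2u_0$. By the Hardy--Littlewood--Sobolev inequality, \eqref{zhu} and \eqref{norms}, the terms of \eqref{An} with $\|x\|\le r$ sum to at most
$$C\lambda\sum_{\|x\|\le2r}u_0(x)\,G_0*u(x)\le C\lambda\,\big\|u_0\mathbf 1_{\{\|x\|\le2r\}}\big\|_{4/3}\,\|u\|_{4/3}\le\frac C{\log^2n}.$$
Moreover, $\sum_{\|x\|>r}u\,(\theta*u)\le\|u\|_1\sup_{\|x\|>r}u_0\le C/\log^2n$. Put $t=\log r=\frac14\log n$. Using \eqref{sharp}, we conclude that
\begin{align*}
a_n&=\sum_{\|x\|>r}u_0(x)^2+O(t^{-2})\\
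&=2\pi^2\sqrt{\det M_\theta}\int_t^\infty\frac{\mathrm d\tau}{(\tau-\log\tau)^2}+O(t^{-2})
=\frac{K_\theta}4\Big(\frac1t+\frac{\log t}{t^2}\Big)+O(t^{-2}).
\end{align*}
Inverting this expansion proves the lemma.
\end{proof}

\subsection{The variance in dimensions six and higher}\label{sec-six}

\begin{proof}[Proof of Lemma \ref{six}]
Let $d\ge6$, let $R(\bt)$ be the range of the walk indexed by $\bt$, and set $Y=R(\bt)-\gamma|\bt|$. By \eqref{boltz}, $\E[\Var(Y\mid|\bt|)]\asymp\Sigma_n$. By Lemma \ref{mean}, $\Var(\E[Y\mid|\bt|])$ is $O(\sqrt n)$ if $d=6$, and $O(\log n)$ if $d\ge7$. So it is enough to prove the lemma with $\Var(Y)$ in place of $\Sigma_n$. We will use the usual moment formulas: for $f\ge0$, the sum of $f$ over the positions of $\bt$, started at $z$, has mean $G*f(z)$ and second moment at most $C\,G*(G*f)^2(z)$.

\medskip\noindent{\it Step 1: A martingale.} Explore $\bt$ along its contour, and consider the conditional expectations of $Y$. By \eqref{comb}, the sum over all times of the law of the explored part is $\lambda^{-1}$ times the law of the comb. Seen from its tip, the spine of the comb is a random walk $S_0=0,S_1,\dots,S_H$, and the comb visits the sets $S_i+B_i$, $i\le H$. The unexplored part will visit sets $S_i+B_i'$, $i\le H$. Here $B_i,B_i'$, $i\ge0$, are independent copies of the set visited by $\bt$. Put
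$$\mathcal O=\bigcup_{i=0}^H(S_i+B_i)\cup\bigcup_{i=1}^H(S_i+B_i'),\qquad\psi(x)=\P(x\in\mathcal O\mid\text{comb}),\qquad\xi=\sum_xu(x)\psi(x).$$
A downward step makes the unexplored tree at the tip trivial. It changes the martingale by $-D$, where
$$D=\sum_xu(x)(1-\psi(x))-\gamma\,\E|\bt|.$$
Note that $D+\xi$ is deterministic. An upward step with jump $y$ adds an edge and a new unexplored tree. It changes the martingale by
$$D_y=\sum_xu(x-y)(1-u(x))(1-\psi(x))-\gamma(1+\E|\bt|).$$
Therefore
\begin{equation}\label{qv}
\lambda\Var(Y)=\E\Big[(1-p)D^2+p\sum_y\theta(y)D_y^2\Big].
\end{equation}

\medskip\noindent{\it Step 2: Lower bound.} By \eqref{qv} and the independence of the $B_i$,
$$2\lambda\Var(Y)\ge\Var(\xi)\ge\sum_i\Var\big(\E[\xi\mid B_i]\big).$$
Let $\mathcal O_i$ be defined as $\mathcal O$, with $B_i$ replaced by $\{0\}$. Then
\begin{equation}\label{gain}
\E[\xi\mid B_i=B]-\E[\xi\mid B_i=\{0\}]=\sum_{y\in B}\E\big[u(S_i+y);\ H\ge i,\ S_i+y\notin\mathcal O_i\big].
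\end{equation}
By \eqref{green} and the second moment method, $u(x)\ge c_Lf_{d-2}(x)$ for $|x|\le Lr$. Also $\P(S_i+y\in\mathcal O_i)\le4G_0*G_0(y)$, which tends to $0$ as $y\to\infty$. Let $1\le i\le\sqrt n$, so that $\P(H\ge i,\ |S_i|\le C\sqrt i)\ge c$. For a large constant $C_0$, each term of \eqref{gain} with $C_0\le|y|\le C\sqrt i$ is then at least $ci^{1-d/2}$.

By \eqref{boltz}, \eqref{LLN} and Lemma \ref{displ}, if $i$ exceeds a constant $i_0$, then $B_i$ contains at least $ci^2$ such points with probability at least $c/i$. Since $\P(B_i=\{0\})\ge1/2$, we get $\Var(\E[\xi\mid B_i])\ge ci^{5-d}$. Summing over $i_0\le i\le\sqrt n$ proves both lower bounds.

\medskip\noindent{\it Step 3: Upper bound for $d=6$.} By \eqref{equ}, $u$ is the convolution of $G$ with a function bounded in absolute value by $Cf_8$. So \eqref{green} gives $|\nabla u|\le Cf_5$. Together with $u\le Cf_4$, this implies
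\begin{equation}\label{holder}
|u(x)-u(x-y)|\le C|y|^{1/2}\big(f_{9/2}(x)+f_{9/2}(x-y)\big).
\end{equation}
Write $f(B)=\sum_{x\in B}f(x)$, and let $a\in\{7/2,4,9/2\}$. Given $S$, the variable $f_a(z+S_i+B_i)$ has mean at most $Cf_{a-2}(z+S_i)$ and second moment at most $Cf_{2a-6}(z+S_i)$. Moreover $\sup_z\E[f_b(z+S_i)]\le C(1+i)^{-b/2}$ for $0<b<6$. By conditional independence,
\begin{equation}\label{dyadic}
\sup_z\Big\|\sum_{k\le i<2k}f_a(z+S_i+B_i)\Big\|_2\le Ck^{(4-a)/2},\qquad k\ge1.
\end{equation}
The term $i=0$ is bounded in $L^2$, and the same estimates hold for the $B_i'$.

We now bound the terms of \eqref{qv}. For $y$ in the support of $\theta$, we have $|D_y-D|\le C+C\sum_xf_{9/2}(x)\psi(x)$ by \eqref{holder}. This is bounded in $L^2$, by \eqref{dyadic}.

Next, the martingale associated with $|\bt|$ has increments $-p/\lambda$ and $(1-p)/\lambda$. Since $p\sum_y\theta(y)D_y=(1-p)D$, the covariance of $Y$ and $|\bt|$ equals $(1-p)\lambda^{-2}\E[D]$. This covariance is $O(\lambda^{-2})$, by \eqref{boltz} and the bound $|e_k-\gamma k|\le C\sqrt k$. Hence $\E[D]=O(1)$, and
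$$\lambda\Var(Y)\le C+C\Var(\xi)\le C+C\Var(u(\mathcal O)).$$

By \eqref{dyadic}, $\E[u(\mathcal O)\mid H=h]$ varies by at most $C$ when $h$ runs over a dyadic interval. As $H$ is geometric, $\Var(\E[u(\mathcal O)\mid H])\le C$. Finally, condition on $H$, and group the variables $(S_i-S_{i-1},B_i,B_i')$ according to the dyadic interval $[k,2k)$ containing $i$. The set $B_0$ forms a group of its own, and removing it changes $u(\mathcal O)$ by $O(1)$ in $L^2$.

For a given $k$, let $\mathcal O',\mathcal O'',\mathcal O'''$ be the parts of $\mathcal O$ coming from $i<k$, $k\le i<2k$ and $i\ge2k$. Let $y=S_{2k-1}-S_{k-1}$. The variable $u(\mathcal O')+u(\mathcal O'''-y)$ does not depend on the group $[k,2k)$. It differs from $u(\mathcal O)$ by at most
$$u(\mathcal O'')+u(\mathcal O'\cap\mathcal O''')+|u(\mathcal O''')-u(\mathcal O'''-y)|.$$
Each of these three terms is bounded in $L^2$. For the first, use \eqref{dyadic} with $a=4$. The second is at most $Ck^{-1/4}f_{7/2}(\mathcal O')+Ck^{1/4}f_{9/2}(\mathcal O''')$, and \eqref{dyadic} applies again. For the third, note that $\mathcal O'''-y$ is independent of $y$ and is distributed as a part of a comb with indices at least $k$. By \eqref{holder} and \eqref{dyadic}, its norm given $y$ is at most $C|y|^{1/2}k^{-1/4}$, and $\E|y|\le C\sqrt k$.

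The Efron--Stein inequality now gives $\Var(u(\mathcal O)\mid H)\le C\log(2+H)$. Hence $\Var(Y)\le C\sqrt n\log n$, which completes the proof.
\end{proof}

\end{document}
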